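\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bI}{\mathbf{I}}

\title{On the Sunflower Conjecture for Coloring Channels of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A coloring channel deletes from the transmitted word every symbol that lies outside a prescribed set. Bariffi, Cohen, Wachter-Zeh and Yaakobi conjectured that $t$ such channels, each keeping $c$ symbols, have the largest joint capacity when their sets form a sunflower. The conjecture was known for $t\leq3$, for $c=2$ and for $t\geq\max\{2^{14},2^{c-1}\}$. We prove it for all $t\geq128$ with no restriction on $c$. For these parameters we determine the maximum capacity and all families of channels that attain it. The cases with $4\leq t\leq127$ and $c\geq3$ remain open.

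The proof also works with real weights. As a consequence, we obtain the exact threshold in a local lemma for events determined by $t\geq128$ independent random variables.
\end{abstract}

\noindent\textbf{Keywords:} Sequence Reconstruction, Coloring Channels, Capacity, Sunflowers, Independence Polynomial, Lov\'asz Local Lemma.

\section{Introduction}\label{SecIntro}

This paper concerns the optimal choice of \textit{coloring channels}. These channels were introduced in \cite{BWY} as a model for protein identification: one measurement labels a few types of amino acids and reveals the order of the labeled ones only. As in Levenshtein's sequence reconstruction problem \cite{Lev}, the receiver sees several subsequences of one word. Here, however, we may decide in advance which symbols each channel keeps. The capacity of a given family of channels has been studied in \cite{BWY,YS,BCWY}, and the problem of finding the best family in \cite{BCWY,YGS}.

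Throughout the paper, $t\geq2$ is the number of channels and $T=\{1,2,\dots,t\}$. A \textit{coloring} is a finite set of symbols, and a \textit{$(t,c)$-profile} is a tuple $\bI=(I_1,\dots,I_t)$ of distinct colorings of size $c\geq2$. Its alphabet is $\Sigma=I_1\cup\dots\cup I_t$. When a word over $\Sigma$ is transmitted, the $i$th channel deletes all symbols outside $I_i$. The \textit{output} is the tuple of the $t$ resulting words. For instance, with the colorings $\{0,1,2\}$ and $\{2,3,4\}$, both $03210$ and $30210$ give the output $(0210,32)$. If the words of length $n$ give $N_n$ different outputs, then the \textit{growth rate} of $\bI$ is $\theta_\bI=\lim_{n\to\infty}N_n^{1/n}$, and the \textit{capacity} is the logarithm of $\theta_\bI$. We write $\Theta(t,c)$ for the largest growth rate of a $(t,c)$-profile, and we call the profiles attaining it \textit{optimal}.

The growth rate is determined by a polynomial. This follows from the projection lemma of Cori and Perrin \cite{CP} together with the inversion formula of Cartier and Foata \cite{CF}. For coloring channels it is stated in \cite[Theorem IV.13]{BCWY} and \cite[Theorem 4]{YGS}.

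\begin{theorem}[\cite{CF,CP,BCWY,YGS}]\label{ThmCF}
Let $P_\bI(z)=\sum_M(-z)^{|M|}$, where $M$ runs over the subsets of $\Sigma$ that contain at most one symbol of each coloring. Then $1/\theta_\bI$ is the smallest positive root of $P_\bI$.
\end{theorem}

A profile is a \textit{sunflower with core size $k$} if $k$ symbols belong to all of its colorings and every other symbol belongs to exactly one. In this case
\[
P_\bI(z)=(1-(c-k)z)^t-kz .
\]
For $1\leq k\leq c-1$, this polynomial decreases strictly on $[0,1/c]$ from $1$ to $(k/c)^t-k/c<0$. We denote its unique root in $(0,1/c)$ by $z_k$, so the growth rate is $1/z_k>c$. For $k=0$ the growth rate is $c$.

Bariffi, Cohen, Wachter-Zeh and Yaakobi asked for $\Theta(t,c)$ and for the optimal profiles \cite[Problem II.13]{BCWY}. They conjectured that the best sunflower is always optimal \cite[Conjecture VII.14]{BCWY}, that is,
\begin{equation}\label{EqConj}
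\Theta(t,c)=\max_{1\leq k\leq c-1}\frac1{z_k}.
\end{equation}
They proved the following cases in Theorems VII.10 and VII.13 of \cite{BCWY}. The case $c=2$ is closely related to an extremal result of Gubarev \cite{Gub}.

\begin{theorem}[\cite{BCWY}]\label{ThmBCWY}
If $t\leq3$ or $c=2$, then the optimal $(t,c)$-profiles are exactly the sunflowers of the largest growth rate.
\end{theorem}

They also showed that no profile beats the best sunflower if its colorings share few symbols, or if every shared symbol lies in many colorings \cite[Theorems VII.11 and VII.12]{BCWY}. For arbitrary profiles, they obtained an upper bound within a factor of $1.695$ of the best sunflower with a real core size, and this factor tends to $1$ as $t$ grows. Yu, Ge and Schwartz then settled the conjecture when $t$ is exponentially large in $c$. The next theorem is the case of equal sizes of \cite[Theorem 11]{YGS}, which also allows colorings of different sizes.

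\begin{theorem}[\cite{YGS}]\label{ThmYGS}
If $t\geq\max\{2^{14},2^{c-1}\}$, then the optimal $(t,c)$-profiles are exactly the sunflowers with core size one.
\end{theorem}

For each $t\geq4$, these two theorems cover only finitely many values of $c$, and only values for which the best core is a single symbol. In general, the best core has about $c/(1+\ln t)$ symbols. We prove \eqref{EqConj} for \emph{every} $c$ as soon as $t\geq128$, and we show that only sunflowers are optimal (Theorem~\ref{ThmMain}). This does not prove the whole conjecture: we leave open the cases with $4\leq t\leq127$ and $c\geq3$.

In Section~\ref{SecSign}, we pass to symbols with real weights and prove a positivity criterion. Section~\ref{SecShort} deals with the symbols that lie in few colorings, and Section~\ref{SecLong} with the others. In Section~\ref{SecOpt}, we apply the criterion to profiles and to the local lemma.

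\section{Weighted signatures}\label{SecSign}

Following \cite{BCWY}, we describe a symbol $e$ by its \textit{signature} $S_e=\{i\in T\mid e\in I_i\}$. The sets $M$ in Theorem~\ref{ThmCF} are the sets of symbols with pairwise disjoint signatures. A profile is a sunflower if and only if every signature has size $1$ or $t$. The next example shows that signatures of other sizes can come close to the optimum.

\begin{example}\label{ExK4}
Let $t=4$ and $c=3$. The sunflower with core size one has $P_\bI(z)=(1-2z)^4-z$ and growth rate approximately $5.68$. Now take six symbols whose signatures are the six $2$-subsets of $T$. Then $P_\bI(z)=1-6z+3z^2$, and the growth rate is $3+\sqrt6\approx5.45$.
\end{example}

A \textit{system} is a finite set $\Gamma$ of symbols in which every symbol $e$ has a nonempty signature $S_e\subseteq T$ and a \textit{weight} $x_e>0$. Different symbols may have the same signature. The \textit{load} of the channel $i$ is the total weight of the symbols $e$ with $i\in S_e$. For $A\subseteq T$, we define
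\[
Z_\Gamma(A)=\sum_M\prod_{e\in M}(-x_e),
\]
where $M$ runs over the subsets of $\Gamma$ whose signatures are pairwise disjoint and contained in $A$. In particular, $Z_\Gamma(\emptyset)=1$. If every symbol of a $(t,c)$-profile is given the weight $z$, then every load is $cz$ and $Z_\Sigma(T)=P_\bI(z)$.

We use two standard recurrences. At most one symbol of $M$ has a given $i\in A$ in its signature, and therefore
\begin{equation}\label{EqChannel}
Z_\Gamma(A)=Z_\Gamma(A\setminus\{i\})-\sum_{e\in\Gamma:\ i\in S_e\subseteq A}x_eZ_\Gamma(A\setminus S_e).
\end{equation}
Adding a symbol $e\notin\Gamma$ with $S_e\subseteq A$ gives
\begin{equation}\label{EqSymbol}
Z_{\Gamma\cup\{e\}}(A)=Z_\Gamma(A)-x_eZ_\Gamma(A\setminus S_e),
\end{equation}
whereas adding a symbol with $S_e\not\subseteq A$ does not change $Z_\Gamma(A)$.

From now on, we assume that $t\geq128$, and we set
\[
L=\tfrac32\ln t-1,\qquad \lambda_0=\frac Lt,\qquad a=\frac1{1-\frac32\lambda_0},\qquad \delta=\frac{\ln3}L .
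\]
A symbol $e$ is \textit{private} if $|S_e|=1$, \textit{short} if $2\leq|S_e|\leq L$ and \textit{long} if $|S_e|>L$. We first collect the numerical estimates that we need.

\begin{lemma}\label{LemNum}
We have $L>6$, $\lambda_0\leq0.0491$ and $L\lambda_0\leq0.308$. Moreover:
\begin{enumerate}
\item[(i)] $(1-\frac32y)^{-1}\leq\exp(1.56y)$ for $0\leq y\leq\lambda_0$.
\item[(ii)] $a^{L-1}\leq\frac32$.
\item[(iii)] $a^r\leq j+\delta(r-j)$ for $2\leq r\leq L$ and $1\leq j\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=128$ we have $L=6.2780\ldots$, and $L$ increases with $t$. Since $dL/dt=3/(2t)$ and $L>6$, the functions $L/t$, $L^2/t$ and $L(L-1)/t$ are decreasing. Their values at $t=128$ give $\lambda_0\leq0.0491$, $L\lambda_0\leq0.308$ and $(L-1)\lambda_0\leq0.259$. In particular, $a<1.08$.

The function $-\ln(1-\frac32y)$ is convex and vanishes at $0$. At $y=0.0491$ it equals $0.07650\ldots$, which is less than $1.56\cdot0.0491=0.076596$. This proves (i). Consequently,
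\[
(L-1)\ln a\leq1.56\cdot0.259=0.40404<\ln\tfrac32,
\]
which is (ii).

Since $\delta<1$, it is enough to prove (iii) for $j=1$. By the convexity of $a^r$, it is then enough to consider $r=2$ and $r=L$. For these values,
\[
a^2-1=a^2(1-a^{-2})\leq3a^2\lambda_0\leq3.5\lambda_0\leq\frac{1.078}L<\delta
\]
and $a^L\leq\frac32a<1.62<1+\frac56\ln3\leq1+\delta(L-1)$.
\end{proof}

\subsection{Private and short symbols}\label{SecShort}

In this subsection, $B$ is a system without long symbols whose loads $\ell_1,\dots,\ell_t$ are at most $\lambda_0$. We give two upper bounds for the ratio
\[
R(S)=\frac{Z_B(T\setminus S)}{Z_B(T)},\qquad S\subseteq T.
\]
The first one comes from the usual induction behind the Gruber--Kunz condition for polymer systems \cite{GK,BFP} and the local lemma \cite{SS}. We include the proof for the sake of the constants.

\begin{lemma}\label{LemCrude}
For all $A\subseteq T$ we have $Z_B(A)>0$, and $Z_B(A)\geq(1-\frac32\ell_i)Z_B(A\setminus\{i\})$ for all $i\in A$. Consequently,
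\[
R(S)\leq\prod_{i\in S}\left(1-\tfrac32\ell_i\right)^{-1}\leq a^{|S|}.
\]
\end{lemma}

\begin{proof}
We use induction on $|A|$, starting from $Z_B(\emptyset)=1$. Let $e\in B$ and $i\in S_e\subseteq A$. Remove the elements of $S_e\setminus\{i\}$ from $A\setminus\{i\}$ one at a time. The induction hypothesis and Lemma~\ref{LemNum}(ii) give
\[
Z_B(A\setminus S_e)\leq a^{|S_e|-1}Z_B(A\setminus\{i\})\leq\tfrac32Z_B(A\setminus\{i\}).
\]
By \eqref{EqChannel}, we obtain $Z_B(A)\geq(1-\frac32\ell_i)Z_B(A\setminus\{i\})>0$. The bound on $R(S)$ follows by removing the elements of $S$ from $T$ one at a time.
\end{proof}

If all symbols of $B$ are private, then $R(S)=\prod_{i\in S}(1-\ell_i)^{-1}$. Thus the factor $\frac32$ in Lemma~\ref{LemCrude} is too wasteful for an exact result. The next bound removes it, at a cost that depends only on the number of channels \emph{outside} $S$. In particular, nothing is lost for $S=T$.

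\begin{lemma}\label{LemSharp}
For every $S\subseteq T$,
\[
R(S)\leq3^{1-|S|/t}\prod_{i\in S}(1-\ell_i)^{-1}.
\]
The inequality is strict if the signature of some short symbol meets $S$.
\end{lemma}

\begin{proof}
Write $\ell_i=p_i+h_i$, where $p_i$ comes from private symbols and $h_i$ from short ones. Let $E$ be the set of short symbols whose signatures meet $S$. In $B\setminus E$, the channels of $S$ have only private symbols. Hence
\begin{equation}\label{EqSplit}
Z_{B\setminus E}(T)=Z_B(T\setminus S)\prod_{i\in S}(1-p_i).
\end{equation}
We put the symbols of $E$ back one at a time. Consider a step from $\Gamma$ to $\Gamma'=\Gamma\cup\{e\}$, and note that $Z_\Gamma(T\setminus S_e)=Z_{\Gamma'}(T\setminus S_e)$. By \eqref{EqSymbol} and by Lemma~\ref{LemCrude} applied to $\Gamma'$,
\[
Z_\Gamma(T)=Z_{\Gamma'}(T)+x_eZ_{\Gamma'}(T\setminus S_e)\leq\left(1+a^{|S_e|}x_e\right)Z_{\Gamma'}(T)<\exp\left(a^{|S_e|}x_e\right)Z_{\Gamma'}(T).
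\]
Combining all the steps with \eqref{EqSplit}, we get
\begin{equation}\label{EqRatio}
R(S)\leq\exp\Big(\sum_{e\in E}a^{|S_e|}x_e\Big)\prod_{i\in S}(1-p_i)^{-1},
\end{equation}
with strict inequality if $E\neq\emptyset$. Next we apply Lemma~\ref{LemNum}(iii) with $r=|S_e|$ and $j=|S_e\cap S|$. This gives
\[
\sum_{e\in E}a^{|S_e|}x_e\leq\sum_{e\in E}x_e\big(|S_e\cap S|+\delta|S_e\setminus S|\big)\leq\sum_{i\in S}h_i+\delta\lambda_0(t-|S|).
\]
Here $\delta\lambda_0(t-|S|)=(1-|S|/t)\ln3$. Finally, $(1-p_i)\exp(-h_i)\geq(1-p_i)(1-h_i)\geq1-\ell_i$, so the claim follows from \eqref{EqRatio}.
\end{proof}

\subsection{Long symbols}\label{SecLong}

We treat the long symbols by a union bound. The cost of each long symbol is divided among the channels of its signature in such a way that no channel pays more than $1/t$. Condition \eqref{EqHyp} below says that the sunflower with load $\lambda$ and core weight $b$ has a nonnegative value of $Z$. It is required only for those $b$ that occur as sums of weights, which is why we will obtain an exact result for integer core sizes.

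\begin{proposition}\label{PropPos}
Let $t\geq128$ and $\lambda\leq\lambda_0$, and let $\Gamma$ be a system whose loads are at most $\lambda$. Assume that
\begin{equation}\label{EqHyp}
b\leq(1-\lambda+b)^t
\end{equation}
whenever $b$ is the total weight of a nonempty set of symbols whose signatures have a common element. Then $Z_\Gamma(T)\geq0$. Furthermore, $Z_\Gamma(T)>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] Some signature has size different from $1$ and $t$.
\item[(ii)] All the inequalities \eqref{EqHyp} are strict.
\end{enumerate}
\end{proposition}

\begin{proof}
The assumptions pass to subsets of $\Gamma$, and we use induction on $|\Gamma|$. Let $B$ consist of the private and short symbols of $\Gamma$, and let $\ell_i$ and $R(S)$ be as in Section~\ref{SecShort}. If $\Gamma=B$, then $Z_\Gamma(T)>0$ by Lemma~\ref{LemCrude}. Otherwise, let $e_1,\dots,e_m$ be the long symbols. Denote their signatures by $S_1,\dots,S_m$ and their weights by $x_1,\dots,x_m$. Let $b_i$ be the load of the channel $i$ that comes from long symbols, so that $\ell_i\leq\lambda-b_i$.

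\medskip
\noindent\textbf{Claim 1:} We have $Z_\Gamma(T)\geq Z_B(T)\big(1-\sum_{j=1}^mx_jR(S_j)\big)$.

\noindent\textit{Proof of Claim 1.}
Let $\Gamma_j=B\cup\{e_1,\dots,e_j\}$ for $0\leq j\leq m$. For $j<m$ and $A\subseteq T$, we have $Z_{\Gamma_j}(A)=Z_{\Gamma'}(T)$, where $\Gamma'=\{e\in\Gamma_j\mid S_e\subseteq A\}$ is a proper subset of $\Gamma$. Hence $Z_{\Gamma_j}(A)\geq0$ by the induction hypothesis. Now \eqref{EqSymbol} shows that $Z_{\Gamma_j}(A)$ is non-increasing in $j$, so it is at most $Z_B(A)$. Using \eqref{EqSymbol} once more, we obtain
\[
Z_\Gamma(T)=Z_B(T)-\sum_{j=1}^mx_jZ_{\Gamma_{j-1}}(T\setminus S_j)\geq Z_B(T)-\sum_{j=1}^mx_jZ_B(T\setminus S_j).
\]
This proves Claim 1.

\medskip
In the next two claims, $S$ is the signature of a long symbol and $s=|S|$. Note that $0<b_i\leq\lambda_0$ for every $i\in S$.

\medskip
\noindent\textbf{Claim 2:} If $s\leq t/4$, then $R(S)<\sum_{i\in S}1/(tb_i)$.

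\noindent\textit{Proof of Claim 2.}
By Lemma~\ref{LemCrude}, Lemma~\ref{LemNum}(i) and the inequality of arithmetic and geometric means,
\[
R(S)\leq\prod_{i\in S}\exp\big(1.6(\lambda_0-b_i)\big)\leq\frac1s\sum_{i\in S}\exp\big(1.6s(\lambda_0-b_i)\big).
\]
Therefore, it suffices to show that, for each fixed $b\in(0,\lambda_0]$, the function
\[
f(u)=\frac{tb}u\exp\big(1.6u(\lambda_0-b)\big)
\]
is less than $1$ on $(L,t/4]$. As $\ln f$ is convex, this follows if $f(L)\leq1$ and $f(t/4)<1$. Let $v=b/\lambda_0\in(0,1]$. Since $1.6L\lambda_0<1$, we have
\[
f(L)=v\exp\big(1.6L\lambda_0(1-v)\big)\leq v\exp(1-v)\leq1.
\]
At the other end, we use $w\exp(-w)\leq\exp(-1)$ with $w=0.4tb$ to get
\[
f(t/4)=4b\exp(0.4L-0.4tb)\leq\frac{10}t\exp(0.4L-1)=10\exp(-1.4)\,t^{-0.4}<\frac{2.5}{128^{0.4}}<1.
\]
This proves Claim 2.

\medskip
\noindent\textbf{Claim 3:} If $s>t/4$, then $R(S)\leq\sum_{i\in S}1/(tb_i)$. The inequality is strict if $s<t$, if $\Gamma$ has a short symbol, or if (ii) holds.

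\noindent\textit{Proof of Claim 3.}
Let $\sigma=s/t$. By \eqref{EqHyp}, we have $1-\ell_i\geq1-\lambda+b_i\geq b_i^{1/t}$ for every $i\in S$. Lemma~\ref{LemSharp} and the inequality of the means now give
\begin{equation}\label{EqChain}
R(S)\leq3^{1-\sigma}\prod_{i\in S}b_i^{-1/t}\leq\frac{3^{1-\sigma}}s\sum_{i\in S}b_i^{-\sigma}=\sum_{i\in S}\frac1{tb_i}\cdot\frac{(3b_i)^{1-\sigma}}\sigma .
\end{equation}
We have $3b_i<0.15$. The function $0.15^{1-\sigma}-\sigma$ is convex in $\sigma$ and vanishes at $\sigma=1$. It is negative at $\sigma=1/4$, because $0.15^3<4^{-4}$. Thus $(3b_i)^{1-\sigma}<\sigma$ for $1/4\leq\sigma<1$, which proves the claim for $s<t$. For $s=t$, the last factor in \eqref{EqChain} equals $1$. In this case, the first inequality in \eqref{EqChain} is strict if there is a short symbol, by Lemma~\ref{LemSharp}. It is also strict if (ii) holds, since then $1-\ell_i>b_i^{1/t}$. This proves Claim 3.

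\medskip
By Claims 2 and 3,
\begin{equation}\label{EqBudget}
\sum_{j=1}^mx_jR(S_j)\leq\sum_{j=1}^m\sum_{i\in S_j}\frac{x_j}{tb_i}=\sum_{i:\ b_i>0}\frac1t\leq1,
\end{equation}
and Claim 1 gives $Z_\Gamma(T)\geq0$. In Case (i), there is a short symbol or a long symbol whose signature is not $T$. Hence, in both Cases (i) and (ii), the first inequality in \eqref{EqBudget} is strict. Since $Z_B(T)>0$, we then have $Z_\Gamma(T)>0$.
\end{proof}

\section{Optimal profiles}\label{SecOpt}

Let $z^*=\min_{1\leq k\leq c-1}z_k$. For $0<z\leq z^*$, we have
\begin{equation}\label{EqAllCores}
kz\leq(1-cz+kz)^t\qquad\text{for }k=1,\dots,c.
\end{equation}
For $k<c$ this follows from $z\leq z_k$, and for $k=c$ from $z<1/c$. Before we can use Proposition~\ref{PropPos}, we have to check that the load $cz^*$ is small enough.

\begin{lemma}\label{LemLoad}
If $t\geq128$ and $c\geq3$, then $cz^*\leq\lambda_0$.
\end{lemma}

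\begin{proof}
Write $z=z^*$. We may assume that $tcz\geq1$, since otherwise $cz<1/t<\lambda_0$. Let $k\leq c$ be the least positive integer with $tkz\geq1$, and let $u=tkz$. By \eqref{EqAllCores}, we have $u/t\leq\exp(u-tcz)$, that is,
\begin{equation}\label{EqLoad}
tcz\leq\ln t+u-\ln u.
\end{equation}
Thus it suffices to show that $u-\ln u\leq\frac12\ln t-1$. If $1\leq u\leq2$, then
\[
u-\ln u\leq2-\ln2<1.31<\tfrac12\ln128-1.
\]
If $u>2$, then $k=1$ by the minimality of $k$. Hence $tcz=cu\geq3u$, and \eqref{EqLoad} gives $2u+\ln u\leq\ln t$. Therefore,
\[
u-\ln u\leq\tfrac12\ln t-\tfrac32\ln u<\tfrac12\ln t-\tfrac32\ln2<\tfrac12\ln t-1.\qedhere
\]
\end{proof}

To describe the best core size, let $g(y)=1-y+y^t$. This function is strictly convex on $[0,1]$, and it attains its minimum at $y^*=t^{-1/(t-1)}$. We set
\[
\lambda^*(t)=g(y^*)=1-(t-1)t^{-t/(t-1)}\qquad\text{and}\qquad\kappa=\frac{c\,(y^*)^t}{g(y^*)}=\frac c{t^{t/(t-1)}-t+1}.
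\]
Sunflowers were already compared with each other in \cite[Theorem VI.9]{BCWY}. We include a short argument for that part as well.

\begin{theorem}\label{ThmMain}
Let $t\geq128$ and $c\geq2$. Then
\[
\Theta(t,c)=\max_{1\leq k\leq c-1}\frac1{z_k}.
\]
A $(t,c)$-profile is optimal if and only if it is a sunflower whose core size $k$ attains this maximum. Every such $k$ equals $\lfloor\kappa\rfloor$ or $\lceil\kappa\rceil$.
\end{theorem}

\begin{proof}
For $c=2$, the first two statements are contained in Theorem~\ref{ThmBCWY}. Let $c\geq3$, and let $\bI$ be a $(t,c)$-profile that is not a sunflower. Take any $z$ with $0<z\leq z^*$, and give every symbol the weight $z$. All loads equal $\lambda=cz$, which is at most $\lambda_0$ by Lemma~\ref{LemLoad}. A nonempty set of symbols whose signatures have a common element lies in one coloring. Its weight is therefore $kz$ for some integer $k$ with $1\leq k\leq c$, and \eqref{EqHyp} follows from \eqref{EqAllCores}. By Proposition~\ref{PropPos}(i), we have $P_\bI(z)>0$.

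Thus $P_\bI$ has no root in $(0,z^*]$, and $\theta_\bI<1/z^*$ by Theorem~\ref{ThmCF}. The sunflower with core size $k\geq1$ has growth rate $1/z_k$, and the one with an empty core has growth rate $c<1/z^*$. This proves the first two statements.

For the last statement, let $y_k=1-(c-k)z_k\in(0,1)$. Then $kz_k=y_k^t$, and hence
\[
cz_k=g(y_k)\qquad\text{and}\qquad\frac kc=\frac{y_k^t}{g(y_k)}.
\]
The function $y^t/g(y)=\big(1+(1-y)y^{-t}\big)^{-1}$ is strictly increasing, and it takes the value $\kappa/c$ at $y^*$. Consequently, $z_k$ is strictly decreasing for $k\leq\kappa$ and strictly increasing for $k\geq\kappa$.
\end{proof}

\begin{example}
For $t=128$, we have $\kappa\approx c/5.985$. With $c=20$, the optimal core therefore has three or four symbols. With $c=3$, which corresponds to labeling three amino acids in each measurement, the core has one symbol for every $t\geq128$.
\end{example}

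Theorem~\ref{ThmMain} also answers the version of the problem with a prescribed alphabet of size $q$ \cite[Problem 1]{YGS} whenever $t\geq128$ and an optimal sunflower fits into the alphabet, that is, whenever $q\geq k+t(c-k)$ for an optimal core size $k$.

Since Proposition~\ref{PropPos} allows arbitrary weights, it also gives a local lemma. We use Shearer's theorem \cite{She,SS} in the following form. Let $X_1,\dots,X_t$ be independent random variables, and let $\Gamma$ be a system. For each $e\in\Gamma$, let $E_e$ be an event of probability $x_e$ that is determined by the variables $X_i$ with $i\in S_e$. If $Z_{\Gamma'}(T)>0$ for all $\Gamma'\subseteq\Gamma$, then with positive probability none of the events occurs.

\begin{corollary}\label{CorLLL}
Let $X_1,\dots,X_t$ be independent random variables, where $t\geq128$. Consider finitely many events $E_e$, each determined by the variables indexed by a nonempty set $S_e\subseteq T$. If
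\[
\sum_{e:\ i\in S_e}\Pr(E_e)<\lambda^*(t)=1-(t-1)t^{-t/(t-1)}\qquad\text{for all }i\in T,
\]
then with positive probability none of the events occurs. The conclusion can fail if equality is allowed.
\end{corollary}

\begin{proof}
We may discard the events of probability zero. Let $\lambda<\lambda^*(t)$ be the largest of the $t$ sums. Since $\ln t\geq4$, we have
\[
\lambda^*(t)\leq g\Big(1-\frac{\ln t}t\Big)\leq\frac{1+\ln t}t\leq\lambda_0.
\]
For $0\leq b\leq\lambda$, we have $\lambda<g(1-\lambda+b)=\lambda-b+(1-\lambda+b)^t$, so \eqref{EqHyp} holds strictly. Hence Proposition~\ref{PropPos}(ii) applies to every subset of the events, and the first claim follows from Shearer's theorem.

For the second claim, let each $X_i$ be uniform on $[0,1]$. Take the $t$ events $\{X_i>y^*\}$ together with the event that $X_i\leq y^*$ for all $i$. One of them always occurs, and each of the sums equals $g(y^*)=\lambda^*(t)$.
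\end{proof}

\begin{remark}
The constant $128$ has not been optimized, but changing the constants cannot make this proof cover every $t$. If $\frac32$ is replaced by $\gamma$, then the induction in Lemma~\ref{LemCrude} requires $\gamma(1-\gamma\lambda_0)\geq1$ already for signatures of size two, and hence $\lambda_0\leq1/4$. On the other hand, $cz^*\geq\lambda^*(t)>1/4$ for $t\leq13$. As Example~\ref{ExK4} shows, an argument for small $t$ would also have to separate the sunflower from profiles whose growth rate is only about $4\%$ smaller.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCWY} J. Bariffi, T. Cohen, A. Wachter-Zeh, and E. Yaakobi, ``Capacity and reconstructibility of coloring channels,'' arXiv:2612.27023, 2026.

\bibitem{BWY} J. Bariffi, A. Wachter-Zeh, and E. Yaakobi, ``Sequence reconstruction over coloring channels for protein identification,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2025.

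\bibitem{BFP} R. Bissacot, R. Fern\'andez, and A. Procacci, ``On the convergence of cluster expansions for polymer gases,'' \emph{J. Stat. Phys.}, vol.~139, pp.~598--617, 2010.

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Mathematics, vol.~85. Springer, 1969.

\bibitem{CP} R. Cori and D. Perrin, ``Automates et commutations partielles,'' \emph{RAIRO Inform. Th\'eor.}, vol.~19, pp.~21--32, 1985.

\bibitem{GK} C. Gruber and H. Kunz, ``General properties of polymer systems,'' \emph{Comm. Math. Phys.}, vol.~22, pp.~133--161, 1971.

\bibitem{Gub} V. Gubarev, ``PC-polynomial of graph,'' arXiv:1808.03932, 2018.

\bibitem{Lev} V. I. Levenshtein, ``Efficient reconstruction of sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~2--22, 2001.

\bibitem{SS} A. D. Scott and A. D. Sokal, ``The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma,'' \emph{J. Stat. Phys.}, vol.~118, pp.~1151--1261, 2005.

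\bibitem{She} J. B. Shearer, ``On a problem of Spencer,'' \emph{Combinatorica}, vol.~5, pp.~241--245, 1985.

\bibitem{YGS} W. Yu, G. Ge, and M. Schwartz, ``On the maximum capacity of coloring channel sequences,'' arXiv:2612.29650, 2026.

\bibitem{YS} W. Yu and M. Schwartz, ``On the capacity of sequences of coloring channels,'' arXiv:2604.08234, 2026.

\end{thebibliography}

\end{document}
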